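\documentclass{amsart}
\usepackage{fullpage,amssymb}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{$\triangleleft$ Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\title{Large-degree asymptotics of level crossings for the quasi-exactly solvable quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The quasi-exactly solvable quartic oscillator has $n+1$ eigenvalues that depend algebraically on a parameter $t$. Shapiro and Tater conjectured that the $n(n+1)/2$ values of $t$ at which these eigenvalues collide coincide asymptotically with the zeros of the $n$th Yablonskii-Vorob'ev polynomial, which are poles of a rational Painlev\'e-II function. Both sets have diameter of order $n^{2/3}$. We prove that, without any rescaling, they can be matched so that no point moves by more than $\bO(n^{-2/15})$, and that this exponent is optimal. In particular, the two sets fill out the same curvilinear triangle with the same density. We also show that they do not coincide on the scale of their own spacing: along the edges of the triangle they are separated by about $(2\pi)^{-1}\log\log n$ spacings. The proof combines a scale-invariant WKB estimate with a Hermite local model adapted from the edge analysis of Buckingham and Miller.
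\end{abstract}
\maketitle

\section{Introduction}
We study the anharmonic oscillator
\begin{equation}\label{ode}
y''=Q(x)y,\qquad Q(x):=x^4+tx^2+2Jx+\Lambda,\qquad (t,J,\Lambda)\in\mathbb{C}^3.
\end{equation}
Bender and Boettcher \cite{BB} observed that it is quasi-exactly solvable when $J=n+1$ is a positive integer. Set $\theta:=x^3/3+tx/2$. For a polynomial $p$ of degree $n$, the function $pe^\theta$ solves \eqref{ode} exactly when $\mathcal{L}p=(\Lambda-t^2/4)p$, where
\begin{equation}
\mathcal{L}p:=p''+(2x^2+t)p'-2nxp .
\end{equation}
The operator $\mathcal{L}$ preserves the polynomials of degree at most $n$. Restricting it to that space, define
\begin{equation}
P_n(t,\Lambda):=\det(\Lambda-\tfrac14t^2-\mathcal{L})\quad\text{and}\quad D_n(t):=\mathrm{Disc}_\Lambda P_n(t,\Lambda).
\end{equation}
A \emph{level crossing} is a point $(t,\Lambda)$ at which $P_n=\partial_\Lambda P_n=0$. The zeros of $D_n$ are the $t$-coordinates of the level crossings.

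The Yablonskii-Vorob'ev polynomials are defined by
\begin{equation}
Y_0:=1,\qquad Y_1:=t,\qquad Y_{n+1}Y_{n-1}=tY_n^2-4\left(Y_nY_n''-(Y_n')^2\right).
\end{equation}
The polynomial $Y_n$ has $n(n+1)/2$ zeros, all simple \cite{FOU}. They are the poles of residue $-1$ of the rational solution $u=(\log(Y_{n-1}/Y_n))'$ of the Painlev\'e-II equation $u''=2u^3+tu+n$. After multiplication by $n^{-2/3}$ they converge, in the Hausdorff metric, to the closure of a curvilinear triangle $T$ with corners $-3\cdot2^{-1/3}e^{2\pi ij/3}$ \cite{BM1,BeBo}. Their behavior near the edges and corners of $T$ was determined by Buckingham and Miller in \cite{BM2}.

Shapiro and Tater \cite{ST} found numerically that the zeros of $D_n$ are almost indistinguishable from those of $Y_n$, and they conjectured that the two configurations coincide asymptotically. The closest earlier work is that of Bertola, Chavez-Heredia, and Grava \cite{BCG}. They characterized both sets by the Stokes data of \eqref{ode} and derived leading-order quantization conditions, valid while the four roots of $Q$ remain separated on the scale $n^{1/3}$. They deduced that the two sets have the same local lattice geometry inside $T$ and agree to higher order near the origin. Such conditions do not apply where roots of $Q$ coalesce, and to our knowledge no comparison of the two sets in their entirety has been available. Related results for Painlev\'e-IV can be found in \cite{GR,MR}.

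\subsection{Results}
Let $\mathcal{K}_n$ be the set of triples $k=(k_1,k_2,k_3)$ of nonnegative integers with sum $n-1$. It has $n(n+1)/2$ elements. Put $\hat k:=k+(\tfrac12,\tfrac12,\tfrac12)$, and let $\nu(k)\le\kappa(k)$ be the two smallest entries of $\hat k$. Labels with $\nu\ll\kappa$ will correspond to the edges of $T$, and labels with $\kappa\ll n$ to its corners.

The main result is Theorem~\ref{thm:match} in \S\ref{sec:crossings}. It shows that the zeros $t_k$ of $D_n$ and the zeros $s_k$ of $Y_n$ can be labeled by $\mathcal{K}_n$ so that
\begin{equation}\label{main}
|t_k-s_k|\le C\,n^{-2/15}\kappa(k)^{-1/5}\log\log\frac{10\,\kappa(k)}{\nu(k)},
\end{equation}
with an absolute constant $C$. The right-hand side is $\bO(n^{-1/3})$ in the bulk, $\bO(n^{-1/3}\log\log n)$ along the edges away from the corners, and $\bO(n^{-2/15})$ everywhere. This proves the conjecture, even for the unscaled sets. Equality of the limiting shapes and densities follows in Corollary~\ref{cor:shape}.

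In \S\ref{sec:edge} we show that there is no closer agreement. By Theorem~\ref{thm:edge}, each row of level crossings along an edge is displaced from the corresponding row of poles, perpendicularly to the row, by $(2\pi)^{-1}\log\log\kappa+\bO(1)$ spacings. Hence the conjecture is false if it is read as coincidence on the scale of the spacing. By Theorem~\ref{thm:sharp}, the Hausdorff distance between the two sets has exact order $n^{-2/15}$.

The idea that lets us reach $\partial T$ comes from \cite{BM2}. At an edge of $T$ the relevant quartic has a double root. Buckingham and Miller install there a local model built from Hermite polynomials of a variable degree $K$, and successive values of $K$ produce successive rows of poles. We use the same model in the form of Weber's equation, in which the degree may be any complex number. The condition for a level crossing then forces the degree to be $K+\bO(1/\log\kappa)$ with $K$ a nonnegative integer, and this small detuning is the source of the double logarithm. Away from coalescing roots we use the WKB description of cross-ratios due to Voros \cite{V} and to Gaiotto, Moore, and Neitzke \cite{GMN}, with error bounds that do not depend on the scale. Parabolic cylinder functions were already used, formally, by Bender and Wu \cite{BW} to locate level crossings of the even quartic oscillator.

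\subsection{Notation}
We write $A\lesssim B$ for $A=\bO(B)$, and $A\asymp B$ if also $B\lesssim A$. Implied constants are absolute, except that in statements about a sequence they may depend on the sequence, and in \S\ref{sec:edge} they may depend on the row index $K$. Area measure is $dA$, and $\mathrm{Log}$ is the principal logarithm.

\section{Triangulations and Periods}
\subsection{Characterization of the two sets in terms of Stokes data}
For $j=0,\dots,5$ let $S_j$ be the sector $|\arg(x)-j\pi/3|<\pi/6$. By \cite{Sib}, \eqref{ode} has a solution $y_j$, entire in $(x,t,J,\Lambda)$, such that
\begin{equation}\label{sibuya}
y_j=x^{-1}\exp\left(-(-1)^j(\theta+J\log x)\right)(1+o(1)),\qquad x\to\infty,
\end{equation}
in closed subsectors of $|\arg(x)-j\pi/3|<\pi/2$. It spans the solutions that decay in $S_j$. We write $[ab]:=y_ay_b'-y_a'y_b$. From \eqref{sibuya},
\begin{equation}\label{adjacent}
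[01]=[23]=[45]=2,\qquad [12]=[34]=-2,\qquad [50]=-2e^{2\pi iJ}.
\end{equation}

For $J=n+1$, \eqref{sibuya} and Liouville's theorem show that
\begin{equation}\label{qes}
P_n(t,\Lambda)=0\quad\Longleftrightarrow\quad y_1,\ y_3,\ y_5\ \text{are proportional}.
\end{equation}
After $x$ is rescaled by $t^{1/2}$, the operator $t^{-1/2}\mathcal{L}$ tends to $(2x^2+1)\partial_x-2nx$ as $t\to\infty$. The limit has the eigenfunctions $(x-i/\sqrt2)^j(x+i/\sqrt2)^{n-j}$, with distinct eigenvalues. Therefore $\deg D_n=n(n+1)/2$. In particular $P_n$ has no repeated factor, so it divides every holomorphic germ $F(t,\Lambda)$ that vanishes on $\{P_n=0\}$. For such a germ,
\begin{equation}\label{divide}
F=\partial_\Lambda F=0\quad\text{at a level crossing}.
\end{equation}
The order of a zero $t_0$ of $D_n$ is the sum of the intersection multiplicities of the curves $P_n=0$ and $\partial_\Lambda P_n=0$ over $t_0$.

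We call $(t,\Lambda)$ a \emph{pole point} if $[03]=[14]=[25]=0$ for $J=n+\tfrac12$. We use the following known result; see \cite[Section 2]{BCG}, and \cite{IN} for the origin of the method.
\begin{proposition}\label{prop:YV}
The map $(t,\Lambda)\mapsto t$ is a bijection from the pole points onto the zeros of $Y_n$.
\end{proposition}
To relate this form of the result to the usual one, recall that a solution of $u''=2u^3+tu+n$ with a pole of residue $-1$ at a given point has one free Laurent coefficient. At the pole its Jimbo-Miwa system reduces to \eqref{ode} with $J=n+\frac12$ and the same Stokes data, and $\Lambda$ is a nonconstant affine function of the free coefficient. The Stokes data determine the solution. The rational solution is the one for which consecutive Stokes multipliers have product $-1$, and this says that $y_{j+3}$ is proportional to $y_j$.

The substitution $x\mapsto e^{2\pi i/3}x$ shows that the level crossings and the pole points are both invariant under
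\begin{equation}\label{rotation}
(t,\Lambda)\mapsto(e^{2\pi i/3}t,\,e^{4\pi i/3}\Lambda).
\end{equation}

\subsection{The flat metric}
The \emph{flat metric} is $|d\xi|$, where $d\xi:=\sqrt{Q}\,dx$. It is complete, and its cone angles at the roots of $Q$ exceed $2\pi$, so it makes the plane a CAT(0) space. In particular geodesics are unique. A \emph{saddle connection} is a geodesic segment joining two roots with no root in its interior; there are at most six.

For $j=1,2,3$ let $r_j$ be the least Euclidean diameter, and $\ell_j$ the least flat diameter, of a set of $j+1$ roots counted with multiplicity. Let $\rho(x)$ be the flat distance from $x$ to the set of roots, and put
\begin{equation}
\omega:=(r_2r_3)^{-1/2}.
\end{equation}
\begin{lemma}\label{lem:flat}
Suppose that $Q$ has no triple root.
\begin{enumerate}
\item[(a)] $\ell_1\asymp r_1^2/\omega$, $\ell_2\asymp r_2^2/\omega$, and $\ell_3\asymp r_3^3$. Hence $\omega\asymp\ell_2^{-1/5}\ell_3^{-2/15}$.
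\item[(b)] $|Q|\gtrsim\rho/\omega$ and $|Q''|/|Q|^2+|Q'|^2/|Q|^3\lesssim\rho^{-2}$. Along a geodesic on which $\rho\ge\delta$ we have $\int\rho^{-2}|d\xi|\lesssim1/\delta$.
\item[(c)] If the roots are simple, then along any saddle connection of flat length $\ell$,
\[
\omega\lesssim\Big|\int\frac{dx}{\sqrt Q}\Big|\lesssim\omega\log(2+\ell/\ell_1).
\]
Moreover $\iint_{\mathbb{C}}|Q|^{-1}dA\gtrsim\omega^2\log(2+\ell_2/\ell_1)$.
\end{enumerate}
\end{lemma}
The proof of Lemma~\ref{lem:flat} is in \S\ref{app:flat}.

A \emph{trajectory} of direction $\vartheta$ is a curve along which $e^{-i\vartheta}d\xi$ is real. Call $\vartheta$ \emph{admissible} if $|\vartheta|\le\pi/4$ and every saddle connection makes an angle of at least $\pi/30$ with the trajectories. Since there are at most six saddle connections, an admissible direction always exists.

We recall the standard description of the trajectories \cite{Str,BS}. Let $\vartheta$ be admissible and let the roots be simple. The trajectories issuing from the roots cut the plane into six flat half-planes and three flat strips. In each of these regions the trajectories run from one sector $S_a$ to another sector $S_b$. Regard $0,\dots,5$ as the vertices of a hexagon. The half-planes correspond to its sides, the strips correspond to the diagonals of a triangulation, and each triangle contains one root. If $Q$ has exactly one double root, two triangles merge into a quadrilateral containing that root. In that case we complete the triangulation with either diagonal of the quadrilateral.

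\subsection{Definition of the periods and cross-ratios}\label{sec:periods}
Let $e=ac$ be a diagonal of the triangulation, and let $a,b,c,d$ be the vertices of the surrounding quadrilateral in counterclockwise order. Let $p$ and $q$ be the roots in the triangles $abc$ and $cda$. Let $\gamma_e$ be a counterclockwise loop that follows trajectories representing the four sides. Choose $\sqrt Q$ on $\gamma_e$ so that $\Re(\xi)$ increases from $a$ to $b$. Define
\begin{equation}
m_e:=-\frac1{2\pi i}\oint_{\gamma_e}\sqrt Q\,dx,\qquad \Omega_e:=\frac12\oint_{\gamma_e}\frac{dx}{\sqrt Q},\qquad X_e:=\frac{[ab][cd]}{[bc][ad]},\qquad g_e:=\partial_\Lambda\log X_e.
\end{equation}
Thus $\Omega_e=-2\pi i\,\partial_\Lambda m_e$. When $[ac]\neq0$, we have $X_e=-1$ if and only if $[bd]=0$.

If $p\ne q$, then $\pi im_e$ is the increment of $\xi$ along the saddle connection from $p$ to $q$ across the strip. The width of the strip is
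\begin{equation}\label{width}
\pi\Re(e^{-i\vartheta}m_e)\asymp|m_e|.
\end{equation}
A saddle connection cannot enter a half-plane, so its increment of $\xi$ is $\pm\pi i$ times the sum of the $m_e$ over the strips that it crosses. The triangulation can change only when $\vartheta$ passes the direction of a saddle connection. Consequently $\vartheta$ may be rotated without changing the triangulation or the $m_e$, as long as every $\Re(e^{-i\vartheta}m_e)$ stays positive.

The main role is played by the \emph{even triangle}, with diagonals $02$, $24$, $40$. We give these the indices $1,2,3$, read modulo $3$. By \eqref{adjacent},
\begin{equation}\label{product}
X_1X_2X_3=e^{-2\pi iJ},\qquad\text{and so}\qquad g_1+g_2+g_3=0.
\end{equation}
For the \emph{odd triangle}, with diagonals $13$, $35$, $51$, the corresponding product is $e^{2\pi iJ}$.

Suppose that $[02]$, $[24]$, $[40]$ are nonzero. Represent the line spanned by $y_j$ by a point $w_j$ of the projective line, normalized by $(w_0,w_2,w_4)=(\infty,0,1)$. Then $X_1=-1/w_1$, $X_2=w_3/(1-w_3)$, and $X_3=w_5-1$. Hence
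\begin{equation}
F:=1+X_2+X_1X_2
\end{equation}
vanishes exactly when $w_1=w_3$. For $J=n+1$, \eqref{product} then forces $w_5=w_1$, so by \eqref{qes} the functions $F$ and $P_n$ have the same zeros. Also $\partial_\Lambda F=X_2(g_2-X_1g_3)$. Where the $g_j$ are nonzero, the equations $F=\partial_\Lambda F=0$ therefore generate the same ideal as
\begin{equation}\label{crossing}
X_j=\frac{g_{j+1}}{g_{j+2}},\qquad j=1,2,3.
\end{equation}
This is an exact counterpart of the quantization conditions of \cite{BCG}. In the same coordinates, the pole points are given by $X_1=X_2=X_3=-1$.

Let $\mathcal{C}$ be the set of $(t,J,\Lambda)\in\mathbb{C}^3$ for which the roots are simple, no saddle connection has direction $0$, and the triangulation in direction $0$ is the even triangle. Three strips with arbitrary periods can be glued to six half-planes in this pattern, and the result determines $Q$. It follows that
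\begin{equation}
m=(m_1,m_2,m_3):\mathcal{C}\to\{m\in\mathbb{C}^3:\Re(m_j)>0\text{ for all }j\}
\end{equation}
is biholomorphic \cite[Section 4]{BS}. We write $t=\ft(m)$ for the first component of the inverse. The scaling $(t,J,\Lambda)\mapsto(R^{2/3}t,RJ,R^{4/3}\Lambda)$ multiplies $m$ by $R$, so $\ft$ is homogeneous of degree $2/3$. The value of $m_j$ at the image of $(t,\Lambda)$ under \eqref{rotation} is $m_{j+1}(t,\Lambda)$.

\section{Analysis of the Cross-Ratios}
\subsection{The outer approximation}
\begin{lemma}\label{lem:outer}
There is an absolute constant $\delta_0$ such that the following holds for $\delta\ge\delta_0$ and $|\vartheta|\le\pi/4$. If $\rho\ge\delta$ on a trajectory from $S_a$ to $S_b$, then $[ab]\ne0$. If the four sides of the quadrilateral around $e$ are represented by such trajectories, then
\begin{equation}\label{outer}
X_e=\exp\left(-2\pi im_e+\bO(1/\delta)\right)\quad\text{and}\quad g_e=\Omega_e+\bO(\omega/\delta^2).
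\end{equation}
\end{lemma}
\begin{proof}
Keep the trajectories fixed, and replace $Q$ by $\widetilde Q:=Q+z$ with $|z|\le\eta\delta/\omega$. By Lemma~\ref{lem:flat}(b), a small absolute $\eta$ ensures that $|\widetilde Q/Q-1|\le1/10$ on them. The real part of $\tilde\xi:=\int\widetilde Q^{1/2}dx$ is then still increasing from $a$ to $b$.

The function $w=\widetilde Q^{1/4}y$ satisfies $d^2w/d\tilde\xi^2=(1+\varphi)w$, where $\varphi=Q''/(4\widetilde Q^2)-5(Q')^2/(16\widetilde Q^3)$. Lemma~\ref{lem:flat}(b) gives $\int|\varphi\,d\tilde\xi|\lesssim1/\delta$. By the Liouville-Green error bounds \cite[Chapter 6, Theorem 11.1]{O}, after $y_a$ is multiplied by a constant we have
\begin{equation}\label{wkb}
\widetilde Q^{1/4}y_a=e^{\tilde\xi}(1+\bO(1/\delta)),\qquad\frac{d}{d\tilde\xi}\big(\widetilde Q^{1/4}y_a\big)=e^{\tilde\xi}(1+\bO(1/\delta))
\end{equation}
on the whole trajectory, and the errors tend to zero at the end $a$. The analogous formulae with $e^{-\tilde\xi}$ hold for $y_b$. With these normalizations $[ab]=-2+\bO(1/\delta)\neq0$.

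Now continue $\widetilde Q^{1/4}$ and $\tilde\xi$ around $\gamma_e$, and normalize $y_a,y_b,y_c,y_d$ in turn. By \eqref{sibuya}, two trajectories ending in the same sector give the same normalization. Thus $[ab]$, $[bc]$, $[cd]$ equal $-2$, $2$, $-2$ up to $\bO(1/\delta)$. The loop encloses two roots, so on returning to $a$ the function $\widetilde Q^{-1/4}e^{\tilde\xi}$ has been multiplied by $-\exp(\oint d\tilde\xi)$. Hence $[ad]=2\exp(-\oint d\tilde\xi+\bO(1/\delta))$. Since $X_e$ does not depend on the normalizations, $\log X_e=\oint d\tilde\xi+\bO(1/\delta)$ on the whole disk in $z$. Cauchy's estimate at $z=0$ gives the formula for $g_e$.
\end{proof}

Note that the strip of $e$ itself may be narrow in Lemma~\ref{lem:outer}. If we scale $Q$ by $R\to+\infty$ and compare \eqref{outer} with \eqref{product}, we obtain the exact identities
\begin{equation}\label{sum}
\sum_em_e=J\ \text{ for the even triangle},\qquad\sum_em_e=-J\ \text{ for the odd triangle}.
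\end{equation}
In particular $\Omega_1+\Omega_2+\Omega_3=0$.

\subsection{The inner (Hermite) approximation near two close roots}
An \emph{edge sequence} is a sequence of quartics, with admissible directions, in which two roots $p,q$ stay at bounded flat distance while the flat distances of the other five pairs tend to infinity. We allow $p=q$. By \eqref{width}, eventually $p$ and $q$ are the two roots in the quadrilateral $abcd$ around one diagonal $e=ac$, and the widths of the other strips tend to infinity. We call $e$ the \emph{short} diagonal.

\begin{lemma}\label{lem:inner}
Along an edge sequence, the Wronskians of all three diagonals are eventually nonzero. Let $e$ be the short diagonal, and let $f$ be a diagonal that is a side of $abcd$. Then:
\begin{enumerate}
\item[(a)] $X_e=\exp(-2\pi im_e+o(1))$ and $|g_e|\asymp\omega$;
\item[(b)] $|g_f|/\omega\to\infty$;
\item[(c)] if $m_e$ is bounded away from zero, then $|X_fe^{2\pi im_f}|\asymp1$ and $g_f=\Omega_f+\bO(\omega)$.
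\end{enumerate}
\end{lemma}
\begin{proof}
We may pass to subsequences freely. Write $Q=(x-p)(x-q)G(x)$, and put $x_0:=(p+q)/2$ and $\zeta:=G(x_0)^{1/4}(x-x_0)$. Since $\ell_1$ is bounded and $\ell_2\to\infty$, Lemma~\ref{lem:flat}(a) gives $|G(x_0)|\asymp\omega^{-2}$, and $G(x)/G(x_0)\to1$ locally uniformly in $\zeta$. It also shows that $G(x_0)^{1/2}(p-q)^2/8$ is bounded; let $\mu$ be its limit. For $|z|\le\eta/\omega$ with $\eta$ small, the equation with potential $\widetilde Q=Q+z$ converges to Weber's equation
\begin{equation}\label{weber}
y_{\zeta\zeta}=(\zeta^2-2\tilde\mu)y,\qquad\tilde\mu:=\mu-\tfrac12\lim zG(x_0)^{-1/2},\qquad|\tilde\mu-\mu|\le\tfrac18.
\end{equation}
A residue calculation on a large circle in the $\zeta$-plane gives $\Omega_e\sim\pm\pi iG(x_0)^{-1/2}$. Together with Lemma~\ref{lem:outer}, this proves (a).

The trajectories issuing from $p$ and $q$ converge to those issuing from the zeros of $(\zeta^2-2\mu)d\zeta^2$, because admissibility prevents a limiting trajectory from joining two distinct zeros. Hence $a,b,c,d$ correspond in cyclic order to the four Stokes sectors of \eqref{weber}. Choose the fourth root of $G(x_0)$ so that $a$ and $c$ correspond to the imaginary half-axes. The branch used on $\gamma_e$ is then $(\zeta^2-2\mu)^{1/2}=\zeta-\mu/\zeta+\cdots$, so $m_e\to\mu$. By \eqref{width}, $\mu=0$ or $|\arg(\mu)|\le3\pi/4$.

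Represent the sides $ab$ and $cd$ by trajectories at flat distance $\delta_0$ from $\{p,q\}$. Mark points $x_a$ and $x_c$ on them at which this distance is attained; these points have bounded $\zeta$. By \eqref{wkb}, the solutions $y_a/y_a(x_a)$ and $y_c/y_c(x_c)$ have bounded Cauchy data in $\zeta$, and they decay at a uniform rate toward $a$ and $c$ respectively. They therefore converge to nonzero solutions of \eqref{weber} that decay along the two imaginary half-axes. Such solutions are proportional only if they are Hermite functions of $i\zeta$, that is, only if $\tilde\mu\in\{-\frac12,-\frac32,\dots\}$. The location of $\mu$ excludes this. Thus
\begin{equation}\label{short}
|[ac]|\asymp|G(x_0)|^{1/4}|y_a(x_a)y_c(x_c)|,\qquad\text{uniformly for }|z|\le\eta/\omega.
\end{equation}
In particular $[ac]\neq0$. The other two diagonals are covered by Lemma~\ref{lem:outer}.

The cross-ratio $X_f$ involves $[ac]$ and three Wronskians covered by Lemma~\ref{lem:outer}. Repeat the calculation in the proof of that lemma, using \eqref{short} for $[ac]$ and \eqref{wkb} for $y_a(x_a)$ and $y_c(x_c)$. At the marked points $|\widetilde Q|\asymp|G(x_0)|^{1/2}$, so the algebraic factors cancel. We obtain
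\[
\Big|X_f\exp\Big(-\int_\beta\widetilde Q^{1/2}dx\Big)\Big|\asymp1,\qquad|z|\le\eta/\omega.
\]
Here $\beta$ is the loop $\gamma_f$, drawn through $x_a$ and $x_c$, with the arc between these points removed. The removed arc is bounded in $\zeta$. The logarithm of the function on the left has bounded real part, so its derivative at $z=0$ is $\bO(\omega)$. Hence
\begin{equation}\label{gf}
g_f=\frac12\int_\beta\frac{dx}{\sqrt Q}+\bO(\omega).
\end{equation}
If $\mu\ne0$, the removed arc contributes $\bO(1)$ to $\int\sqrt Q\,dx$ and $\bO(\omega)$ to $\int dx/\sqrt Q$. This proves (c).

For (b), choose $z$ in the disk so that $\tilde\mu\neq0$ and $\widetilde Q$ has simple roots. By Lemma~\ref{lem:flat}(b), replacing $Q$ by $\widetilde Q$ changes the integral in \eqref{gf} by $\bO(|z|\int_\beta|Q|^{-2}|d\xi|)=\bO(\omega)$. At the same cost we close $\beta$ by an arc passing between the two close roots of $\widetilde Q$. The resulting loop and $\gamma_e$ form a homology basis of the torus $v^2=\widetilde Q$. Their half-periods satisfy the area formula
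\begin{equation}\label{area}
\big|\Im\big(\overline{\widetilde\Omega_e}\,\widetilde\Omega_f\big)\big|=\frac12\iint_{\mathbb{C}}\frac{dA}{|\widetilde Q|}.
\end{equation}
The right-hand side divided by $\omega^2$ tends to infinity, because $\iint|\zeta^2-2\tilde\mu|^{-1}dA=\infty$. Since $|\widetilde\Omega_e|\asymp\omega$, we get (b).
\end{proof}

\subsection{Uniform estimates for the even triangle}
For $m\in\mathbb{C}^3$ let $\nu\le\kappa$ be the two smallest of the $|m_j|$, and set
\begin{equation}
\lambda:=\log(2+\kappa/\nu),\qquad\mathcal{D}_L:=\{m:|\arg(m_j)|<\pi/4\text{ for all }j,\ \nu>\tfrac14,\ \kappa>L\}.
\end{equation}
We identify $\mathcal{D}_L$ with a subset of $\mathcal{C}$. We will use repeatedly that $\lambda\nu\to\infty$ as $\kappa\to\infty$, uniformly for $\frac14<\nu\le\kappa$.

In the even triangle, each of the three outer roots is cut off from the others by its own strip, and it is joined to the central root by a saddle connection of length $\pi|m_j|$. For an admissible direction, \eqref{width} therefore gives
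\begin{equation}\label{ell}
\ell_1\asymp\nu,\qquad\ell_2\asymp\kappa,\qquad\ell_3\asymp\max_j|m_j|.
\end{equation}
On $\mathcal{D}_L$ the direction $0$ is admissible, and so $\omega\asymp|J|^{-2/15}\kappa^{-1/5}$ there.

\begin{proposition}\label{prop:uniform}
If $L$ is large, then $[02]$, $[24]$, $[40]$, and the $g_j$ do not vanish on $\mathcal{D}_L$, and there are holomorphic maps $E,h:\mathcal{D}_L\to\mathbb{C}^3$ such that
\begin{equation}\label{Eh}
X_j=e^{-2\pi i(m_j+E_j)},\qquad\frac{g_{j+1}}{g_{j+2}}=-e^{-2\pi ih_j},\qquad\sum_jE_j=0,\qquad\sum_jh_j=\frac12.
\end{equation}
If the indices are shifted cyclically so that $|m_1|\le2\nu$, then
\begin{gather}
E_1=\bO(1/\kappa),\qquad E_2,\ E_3=\bO(1/\nu),\label{E}\\
|\Omega_1|\asymp\omega,\qquad|\Omega_2|\asymp|\Omega_3|\asymp\lambda\omega,\qquad-\Im(\Omega_2/\Omega_1)\asymp\lambda,\label{Omega}\\
h_1=\bO(1/\lambda),\qquad h_2=\frac{i}{2\pi}\log\lambda+\bO(1),\qquad h_3=-\frac i{2\pi}\log\lambda+\bO(1).\label{h}
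\end{gather}
\end{proposition}
\begin{proof}
When $\nu$ exceeds a large constant, Lemma~\ref{lem:outer} applies to all three diagonals. For smaller $\nu$, every sequence with $\kappa\to\infty$ is an edge sequence, so the conclusions of Lemma~\ref{lem:inner} hold uniformly once $L$ is large. In both cases the Wronskians are nonzero, $|X_je^{2\pi im_j}|\asymp1$, and
\begin{equation}\label{gOmega}
g_1=\Omega_1+\bO(\omega/\kappa^2),\qquad g_j=\Omega_j+\bO(\omega/\nu^2)\quad(j=2,3).
\end{equation}
The same reasoning applies on the larger domain $|\arg(m_j)|<\pi/3$, $\nu>\frac18$, $\kappa>L/2$.

Define $E_j$ by continuation along the ray $Rm$, $R\ge1$, starting from the value $0$ at $R=\infty$. Its imaginary part is bounded on the larger domain, so $R\,\partial_RE_j(Rm)$ is bounded. Together with \eqref{outer}, this gives \eqref{E}. The $E_j$ sum to zero by \eqref{product} and \eqref{sum}.

The upper bounds in \eqref{Omega} follow from Lemma~\ref{lem:flat}(c), \eqref{ell}, and $\sum\Omega_j=0$. The area formula \eqref{area} for $Q$ and Lemma~\ref{lem:flat}(c) give $|\Im(\overline{\Omega_1}\Omega_2)|\gtrsim\lambda\omega^2$, which implies the lower bounds up to the sign of $\Im(\Omega_2/\Omega_1)$. That sign is constant on the connected set $\mathcal{C}$. The point $m=(1,1,1)$ is fixed by \eqref{rotation}, so there $t=\Lambda=0$ and $\Omega_2=e^{4\pi i/3}\Omega_1$. This proves \eqref{Omega}.

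The relative errors in \eqref{gOmega} are small for large $L$, so \eqref{Omega} also holds with $g_j$ in place of $\Omega_j$. Since $\sum g_j=0$, all three numbers $-g_{j+1}/g_{j+2}$ lie in the lower half-plane. Their product is $-1$, so their arguments sum to $-\pi$. Set
\[
h_j:=\frac i{2\pi}\mathrm{Log}\Big(-\frac{g_{j+1}}{g_{j+2}}\Big).
\]
Then \eqref{Eh} holds. The estimates \eqref{h} follow from the sizes of the $g_j$ and from $-g_2/g_3=1+g_1/g_3$.
\end{proof}

We also need the derivatives of $\ft$. The differential $x^2dx/\sqrt Q$ has double poles without residue at the two points at infinity. The bilinear relation between it and $dx/\sqrt Q$ gives $\partial(m_1,m_2)/\partial(t,\Lambda)=\pm1/(4\pi i)$. Hence
\begin{equation}\label{dt}
d\ft=\pm2(\Omega_1\,dm_2-\Omega_2\,dm_1)\quad\text{on each plane }m_1+m_2+m_3=J.
\end{equation}
This determines $(\partial_1-\partial_3)\ft$ and $(\partial_2-\partial_3)\ft$, where $\partial_j:=\partial/\partial m_j$. Euler's identity reads
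\[
J\,\partial_3\ft=\tfrac23\ft-m_1(\partial_1-\partial_3)\ft-m_2(\partial_2-\partial_3)\ft.
\]
Here $|\ft|\lesssim r_3^2\lesssim|J|\omega$ and $\lambda\nu\lesssim|J|$. So on $\mathcal{D}_L$, when $|m_1|\le2\nu$,
\begin{equation}\label{grad}
\partial_1\ft=\bO(\lambda\omega),\qquad\partial_2\ft,\ \partial_3\ft=\bO(\omega).
\end{equation}

\section{Analysis of the Level Crossings and Pole Points}\label{sec:crossings}
We treat the two sets together. Put $\sigma=1$ for level crossings and $\sigma=0$ for pole points, so that $J=n+(1+\sigma)/2$.

\subsection{Construction of the regular points}
By \S\ref{sec:periods} and \eqref{Eh}, a point $m\in\mathcal{D}_L$ is a level crossing or a pole point exactly when
\begin{equation}\label{fixed}
m=\hat k-E(m)+\sigma h(m)
\end{equation}
for some $k\in\mathbb{Z}^3$ with sum $n-1$. Summing the components of \eqref{fixed} shows that the value of $J$ is automatically correct.

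For $k\in\mathcal{K}_n$ let $B_k$ be the polydisk $|m_j-\hat k_j|<\hat k_j/10$. On $B_k$ the quantities $\nu,\kappa,\lambda,\omega$ are comparable to their values at $\hat k$. By \eqref{E} and \eqref{h},
\begin{equation}\label{small}
\max_j\frac{|E_j|+|h_j|}{|m_j|}\lesssim\frac1{\lambda\nu}+\frac{1+\log\lambda}{\kappa}\to0\qquad\text{as }\kappa\to\infty.
\end{equation}
Fix a large absolute constant $L_1$, and call $k$ \emph{regular} if $\kappa(k)\ge L_1$. For regular $k$ we have $B_k\subset\mathcal{D}_L$, and the right-hand side of \eqref{fixed} maps $B_k$ into the concentric closed polydisk with radii four times smaller. By Cauchy's estimate, its derivative on the smaller polydisk has norm at most $1/3$ with respect to the norm $\max_j|m_j|/\hat k_j$. Hence \eqref{fixed} has exactly one solution $m^{k,\sigma}$ in $B_k$. We call these solutions \emph{regular points}, and set
\begin{equation}
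t_k:=\ft(m^{k,1}),\qquad s_k:=\ft(m^{k,0}).
\end{equation}

Distinct labels give distinct points $(t,\Lambda)$, since \eqref{fixed} determines $k$ from $m$. The derivative bound also shows that $m^{k,1}$ is a nondegenerate solution of $F=\partial_\Lambda F=0$. In particular $dF\neq0$ there, so $F$ and $P_n$ differ by a nonvanishing factor. Therefore each regular level crossing has intersection multiplicity one; equivalently, $\partial_tP_n\cdot\partial_\Lambda^2P_n\neq0$ there.

\subsection{Confinement of the remaining points}
Level crossings and pole points that are not regular will be called \emph{exceptional}.
\begin{lemma}\label{lem:confine}
For all large $n$, every exceptional point satisfies $\ell_2\lesssim1$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of exceptional points, with fixed $\sigma$, along which $n\to\infty$ and $\ell_2\to\infty$. Choose admissible directions. After passing to a subsequence, either $\ell_1\to\infty$ or $\ell_1$ is bounded.

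In the second case we have an edge sequence. Indeed, since $\ell_2\to\infty$, the only alternative is that along a subsequence the two remaining roots also stay at bounded distance from each other. Then $\sqrt Q$ is single-valued outside two disjoint geodesics of bounded length. Its residue $\pm J$ at infinity would be bounded, which is false.

In both cases, Lemmas~\ref{lem:outer} and \ref{lem:inner} show that the Wronskians of the three diagonals are nonzero.

\emph{Step 1: the triangulation is the even triangle.} For a pole point, the diagonals $03$, $14$, $25$ are excluded. This leaves the even and odd triangles, and for either one all three cross-ratios equal $-1$.

For a level crossing, \eqref{qes} excludes $13$, $35$, $51$. This leaves the even triangle and, up to rotation, the fan with diagonals $02$, $03$, $04$. For the fan, $X_{02}+1$ and $X_{04}+1$ vanish on $\{P_n=0\}$, so $g_{02}=g_{04}=0$ by \eqref{divide}. If $\ell_1\to\infty$, this contradicts \eqref{outer} and Lemma~\ref{lem:flat}(c). If $02$ or $04$ is short, it contradicts Lemma~\ref{lem:inner}(a). If $03$ is short, it contradicts Lemma~\ref{lem:inner}(b). So we have the even triangle. The same lemmas give $|g_j|\gtrsim\omega$ for its three diagonals, and \eqref{crossing} holds.

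If there is a short diagonal $e$, then $X_e\to-1$ for both values of $\sigma$. For $\sigma=1$ this follows from \eqref{crossing}, the identity $\sum g_j=0$, and Lemma~\ref{lem:inner}(a),(b). By Lemma~\ref{lem:inner}(a) and \eqref{width}, along a subsequence
\begin{equation}\label{K}
m_e\to K+\tfrac12\quad\text{for some integer }K\ge0.
\end{equation}
In particular the roots are simple, and Lemma~\ref{lem:inner}(c) applies. Finally, the odd triangle is impossible by \eqref{sum} and \eqref{width}, because $J>0$.

\emph{Step 2: the periods are nearly real.} By Lemma~\ref{lem:flat}(c), \eqref{ell}, and $\sum\Omega_j=0$, we have $\omega\lesssim|g_j|\lesssim\lambda\omega$ for all $j$, and $|g_j|\asymp\omega$ for the index with smallest $|m_j|$. Hence $\log|X_j|=\bO(1)$ for that index, and $\log|X_j|=\bO(1+\log\lambda)$ for the other two. Since $|X_j|\asymp|e^{-2\pi im_j}|$, we get $\Im(m_j)=o(|m_j|)$ whenever $|m_j|\to\infty$. Together with \eqref{width} and \eqref{K}, this shows that $\arg(m_j)\to0$ for all $j$.

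\emph{Step 3: the point is regular.} We may now rotate $\vartheta$ to $0$ as in \S\ref{sec:periods}, and we find that eventually $m\in\mathcal{D}_L$. Thus \eqref{fixed} holds for some $k\in\mathbb{Z}^3$ with sum $n-1$. By \eqref{small}, $\hat k_j=m_j(1+o(1))$. Hence $k\in\mathcal{K}_n$, $k$ is regular, and $m\in B_k$. So $m=m^{k,\sigma}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:corner}
For all large $n$, the $t$-coordinate of every exceptional point is within $\bO(n^{-2/15})$ of one of the corners $-3\cdot2^{-1/3}n^{2/3}e^{2\pi ij/3}$.
\end{lemma}
\begin{proof}
The roots sum to zero, so $J\lesssim r_3^3$. By Lemmas~\ref{lem:confine} and \ref{lem:flat}(a), $r_2\lesssim r_3^{-1/5}\lesssim n^{-1/15}$; this is trivially true if there is a triple root. Let $x_0$ be the mean of three roots of diameter $r_2$. Then
\[
Q=\left((x-x_0)^3+\alpha_1(x-x_0)+\alpha_0\right)(x+3x_0),\qquad\alpha_1=\bO(r_2^2),\quad\alpha_0=\bO(r_2^3).
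\]
Comparing coefficients gives $t=-6x_0^2+\alpha_1$ and $2J=8x_0^3+2\alpha_1x_0+\alpha_0$. Hence $t=-6(J/4)^{2/3}e^{2\pi ij/3}+\bO(r_2^2)$ for some $j$. Replacing $J$ by $n$ costs $\bO(n^{-1/3})$.
\end{proof}

\subsection{Comparison of the two sets}
\begin{theorem}[Matching of the zeros of $D_n$ and $Y_n$]\label{thm:match}
There is an absolute constant $C$ with the following property. For every $n\ge1$, the zeros of $D_n$, counted with multiplicity, and the zeros of $Y_n$ can be listed as $(t_k)_{k\in\mathcal{K}_n}$ and $(s_k)_{k\in\mathcal{K}_n}$ so that \eqref{main} holds for every $k$. In particular,
\begin{equation}\label{maxmean}
\max_{k}|t_k-s_k|=\bO(n^{-2/15})\quad\text{and}\quad\frac1{|\mathcal{K}_n|}\sum_k|t_k-s_k|=\bO(n^{-1/3}).
\end{equation}
At all but at most $C$ of the level crossings, exactly two eigenvalues meet, in a square-root branch point.
\end{theorem}
\begin{proof}
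We may assume that $n$ is large. Let $k$ be regular, and shift the indices so that $k_1$ is smallest. By \eqref{fixed}, \eqref{E}, and \eqref{h}, the first component of $m^{k,1}-m^{k,0}$ is $\bO(1/\lambda)$, and the other two are $\bO(1+\log\lambda)$. Integrating \eqref{grad} along the segment between the two points gives $|t_k-s_k|\lesssim\omega(1+\log\lambda)$. This is \eqref{main}.

The number $N$ of labels that are not regular is bounded. Both polynomials have degree $|\mathcal{K}_n|$. Each regular level crossing accounts for one zero of $D_n$, and by Proposition~\ref{prop:YV} each regular pole point accounts for one zero of $Y_n$. So exactly $N$ zeros of each polynomial, counted with multiplicity, come from exceptional points. The symmetry \eqref{rotation} permutes the regular points, and hence also the exceptional ones. By Lemma~\ref{lem:corner}, each polynomial therefore has $N/3$ exceptional zeros within $\bO(n^{-2/15})$ of each corner. Pair them corner by corner, and give the pairs the $N$ unused labels. As $\kappa(k)<L_1$ for these labels, \eqref{main} holds for them too.

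The first estimate in \eqref{maxmean} is immediate. For the second, the sum of \eqref{main} over the labels with a given value of $\kappa$ is $\bO(n^{-2/15}\kappa^{4/5})$, so the full sum is $\bO(n^{5/3})$. The last assertion holds because $\partial_tP_n\cdot\partial^2_\Lambda P_n\ne0$ at regular level crossings.
\end{proof}

\begin{corollary}[Limiting shape and density]\label{cor:shape}
After multiplication by $n^{-2/3}$, the zeros of $D_n$ converge to $\overline T$ in the Hausdorff metric. The normalized counting measures of the rescaled zeros of $D_n$ and of $Y_n$ have the same weak limit, namely the image under $\ft$ of the uniform probability measure on the simplex $\{m_j>0,\ \sum m_j=1\}$.
\end{corollary}
\begin{proof}
The first statement follows from \eqref{maxmean} and the corresponding statement for $Y_n$. If $k/n$ tends to a point $m$ of the open simplex, then so does $m^{k,\sigma}/n$. By homogeneity, $n^{-2/3}t_k$ and $n^{-2/3}s_k$ both tend to $\ft(m)$. The points $k/n$ equidistribute in the simplex.
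\end{proof}

\begin{remark}
The argument confines the boundedly many exceptional level crossings to neighborhoods of the corners of size $n^{-2/15}$. This is the scale on which the tritronqu\'ee solution of Painlev\'e-I appears in \cite{BM2}. We do not determine the limiting positions of these crossings, nor whether they are simple.\hfill$\triangleright$
\end{remark}

\section{Analysis near an Edge of $T$}\label{sec:edge}
\subsection{Real coordinates for the zeros of $Y_n$}
To bound from below the distance between $t_k$ and \emph{all} the zeros of $Y_n$, we need to know that distant labels give distant points. The following is an instance of the uniqueness of Boutroux curves (compare \cite{Be}); a short proof is in \S\ref{app:unique}.
\begin{lemma}\label{lem:unique}
For each $J>0$, the function $\ft$ is injective on the real simplex $\Sigma_J:=\{m_j>0,\ \sum m_j=J\}$.
\end{lemma}
Write $\Sigma:=\Sigma_{n+1/2}$. Let $k$ be regular with $k_1$ smallest, and evaluate $\nu,\kappa,\lambda,\omega$ at $\hat k$. By \eqref{dt} and \eqref{Omega},
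\[
|d\ft|\gtrsim\omega\left(\lambda|dm_1|+|dm_2|\right)\quad\text{on }\Sigma\cap B_k.
\]
We can therefore lift line segments issuing from $\ft(\hat k)$. Every point within distance $R\omega$ of $\ft(\hat k)$ is equal to $\ft(u)$ for some $u\in\Sigma\cap B_k$ with
\begin{equation}\label{lift}
u_1-\hat k_1=\bO(R/\lambda)\quad\text{and}\quad u_2-\hat k_2=\bO(R),
\end{equation}
provided that $R/(\lambda\nu)$ is sufficiently small. By \eqref{E} and \eqref{grad}, $s_k-\ft(\hat k)=\bO(\omega/\nu)$. Hence, if $L_1$ was chosen large enough,
\begin{equation}\label{real}
s_k=\ft(u^k),\qquad u^k\in\Sigma\cap B_k,\qquad u_1^k-\hat k_1=\bO(1/\lambda).
\end{equation}

\subsection{Asymptotic formulae for the displacement}
\begin{theorem}[Asymptotics of the level crossings near an edge of $T$]\label{thm:edge}
Fix an integer $K\ge0$. Let $k=(K,k_2,k_3)\in\mathcal{K}_n$ with $\kappa=\kappa(k)$ sufficiently large, and let
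\[
\Delta_k:=s_{(K,k_2+1,k_3-1)}-s_k
\]
be the step to the next zero of $Y_n$ in the same row. Then, uniformly in $n$, we have $|\Delta_k|\asymp n^{-2/15}\kappa^{-1/5}$ and
\begin{equation}\label{edge}
t_k-s_k=\Delta_k\Big(\frac{i}{2\pi}\log\log\kappa+\bO(1)\Big).
\end{equation}
Moreover, the distance from $t_k$ to the set of all $s_{k'}$ with $k'$ regular is
\begin{equation}\label{distance}
|\Delta_k|\Big(\frac1{2\pi}\log\log\kappa+\bO(1)\Big).
\end{equation}
\end{theorem}
\begin{proof}
Here $\log\lambda=\log\log\kappa+o(1)$. Put $V:=(\partial_2-\partial_3)\ft(\hat k)=\pm2\Omega_1(\hat k)$, so that $|V|\asymp\omega$. Cauchy's estimate in $B_k$ shows that, on the concentric polydisk with half the radii, $\partial_1\Omega_1=\bO(\omega)$ and $\partial_2\Omega_1,\partial_3\Omega_1=\bO(\omega/\kappa)$. Move from $\hat k$ first in the direction $(0,1,-1)$, and use \eqref{grad} for the remaining displacement. This gives
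\begin{equation}\label{linear}
\ft(m)=\ft(\hat k)+V(m_2-\hat k_2)+\bO(\omega)
\end{equation}
whenever $m_1-\hat k_1=\bO(1/\lambda)$, $m_2-\hat k_2=\bO(\lambda)$, and $\sum_j(m_j-\hat k_j)=\bO(1)$. By \eqref{fixed}, \eqref{E}, and \eqref{h}, it follows that
\begin{equation}\label{two}
s_k=\ft(\hat k)+\bO(\omega)\quad\text{and}\quad t_k=\ft(\hat k)+\frac{i}{2\pi}V\log\lambda+\bO(\omega).
\end{equation}

Consider next the two pole points that define $\Delta_k$. By \eqref{E}, both lie within $\bO(1/\kappa)$ of $\hat k$ in the first component and within $\bO(1)$ in the others. By Cauchy's estimate, the values of $E$ at these points differ by $\bO(1/\kappa)$. So the points themselves differ by $(0,1,-1)+\bO(1/\kappa)$, and $\Delta_k=V(1+\bO(\lambda/\kappa))$. This proves the estimate for $|\Delta_k|$, and with \eqref{two} it proves \eqref{edge}.

The upper bound in \eqref{distance} is contained in \eqref{edge}. For the lower bound, let $k'$ be regular with $|s_{k'}-t_k|\le|V|\log\lambda$. Apply \eqref{lift} with $R=\bO(\log\lambda)$. We find that $s_{k'}=\ft(u)$ with $u\in\Sigma\cap B_k$, $u_1=K+\frac12+o(1)$, and $u_2-\hat k_2=\bO(\log\lambda)$. By Lemma~\ref{lem:unique}, $u=u^{k'}\in B_{k'}$. Therefore $k_1'$ is bounded and $\kappa(k')\asymp\kappa$. Now \eqref{real} for $k'$ forces $k_1'=K$ and $u_1-\hat k_1=\bO(1/\lambda)$. Thus \eqref{linear} applies to $u$, and $s_{k'}-\ft(\hat k)$ is a \emph{real} multiple of $V$ up to $\bO(\omega)$. Comparison with \eqref{two} proves \eqref{distance}.
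\end{proof}

\begin{theorem}[Optimality of the exponent]\label{thm:sharp}
For all large $n$, the Hausdorff distance between the zero sets of $D_n$ and $Y_n$ is $\asymp n^{-2/15}$.
\end{theorem}
\begin{proof}
The upper bound is in Theorem~\ref{thm:match}. Let $N_0$ bound the number of exceptional zeros of $Y_n$. Take a large integer $H$, and then an integer $M$ so large that $\log M\ge N_0H$. Consider the $N_0+1$ labels with $k_1=0$ and $k_2=M+jH$, where $0\le j\le N_0$.

Apply \eqref{linear}, centered at the label with $j=0$, to the corresponding level crossings. The $j$th of them has $t$-coordinate
\[
\ft(\hat k)+V\Big(jH+\frac i{2\pi}\log\lambda\Big)+\bO(\omega),
\]
with a constant independent of $H$ and $M$. For large $H$ these points are more than $2\omega$ apart, so one of them is at distance at least $\omega$ from every exceptional zero of $Y_n$. For large $M$, \eqref{distance} shows that it is also at distance at least $\omega$ from every other zero of $Y_n$. Since $H$ and $M$ do not depend on $n$, we have $\omega\asymp n^{-2/15}$.
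\end{proof}

\begin{remark}
By Lemma~\ref{lem:unique}, \eqref{dt}, and \eqref{area}, the limiting measure in Corollary~\ref{cor:shape} has density $(\iint_{\mathbb{C}}|Q|^{-1}dA)^{-1}$ at the point $\ft(m)$, where $Q$ is the quartic with periods $m\in\Sigma_1$.\hfill$\triangleright$
\end{remark}

\appendix
\section{Proofs of Key Lemmas}
\subsection{Proof of Lemma~\ref{lem:flat}}\label{app:flat}
\begin{proof}
Let $r=r(x)$ be the Euclidean distance from $x$ to the nearest root. The $(j+1)$st nearest root is at distance at least $\max(r,r_j/2)$, so
\begin{equation}\label{Qlower}
|Q(x)|\gtrsim r\prod_{j=1}^3\max(r,r_j).
\end{equation}

(a) A pair of roots of diameter $r_1$ shares a root with a triple of diameter $r_2$. Hence $|Q|\lesssim r_1^2r_2r_3$ on the convex hull of the pair. Likewise $|Q|\lesssim r_2^3r_3$ on the convex hull of the triple, and $|Q|\le r_3^4$ on that of all four roots. Integrating along segments gives the upper bounds for the $\ell_j$. Conversely, any $j+1$ roots include two at Euclidean distance at least $r_j$. Projecting onto the line through them shows that any path joining them has a part of length at least $r_j/2$ on which $r\ge r_j/16$. Now \eqref{Qlower} gives the lower bounds.

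(b) On the segment from $x$ to the nearest root, the distance to each root at most doubles. Hence $\rho\lesssim r|Q|^{1/2}$. By \eqref{Qlower}, $|Q|^{1/2}\gtrsim r/\omega$, and so $|Q|\gtrsim\rho/\omega$. The second inequality follows from $|Q'/Q|\le4/r$ and $|Q''/Q|\le12/r^2$. Parametrize a geodesic by flat length $\tau$, and let $\tau_i$ be the parameter of its point nearest to the $i$th root. If $\rho\ge\delta\ge0$ on the geodesic, the CAT(0) inequality gives
\begin{equation}\label{cat}
\rho(\tau)^2\ge\delta^2+\min_i(\tau-\tau_i)^2.
\end{equation}
This implies the integral bound.

(c) By \eqref{Qlower}, $|Q|\gtrsim rr_1r_2r_3\gtrsim\rho|Q|^{-1/2}r_1r_2r_3$. Combining this with (a) and (b), we get $\omega|Q|\gtrsim\max(\rho,\rho^{2/3}\ell_1^{1/3})$. Since $dx/\sqrt Q=d\xi/Q$, the upper bound follows from \eqref{cat} with $\delta=0$.

The metric $|dx|/|Q|^{1/2}$ makes $v^2=Q$ a flat torus. So the modulus of the integral is at least the distance between its two endpoints in this metric. One endpoint $p$ belongs to a triple of diameter $r_2$. Let $r'$ be the Euclidean distance from $p$ to the nearest other root. Then $|Q|\lesssim(r')^2r_2r_3$ on the disk $|x-p|\le r'$, so every path from $p$ to another root has length $\gtrsim\omega$. This is the lower bound.

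Finally, if $p$ belongs to a pair of diameter $r_1$, then $|Q|\lesssim\max(|x-p|,r_1)^2/\omega^2$ for $|x-p|\le r_2$. Integrate $1/|Q|$ over this disk and use $\ell_2/\ell_1\asymp(r_2/r_1)^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:unique}}\label{app:unique}
\begin{proof}
Let $Q$ and $\widetilde Q$ correspond to points of $\Sigma_J$ with the same value of $t$, so that $Q-\widetilde Q$ is constant. The loops $\gamma_1,\gamma_2,\gamma_3$ generate the homology of the affine curve $v^2=Q$, and the periods of $v\,dx$ over them are imaginary. Hence $U:=\Re\int v\,dx$, integrated from a root, is single-valued on the curve and odd in $v$. The form $U\,dx/v$ therefore descends to the plane. It is bounded near the roots, and
\[
d\Big(\frac{U\,dx}{v}\Big)=i\,\frac{\overline Q}{|Q|}\,dA.
\]
At infinity, $U=\Re(\theta+J\log x)+\bO(1)$ on the sheet where $v\sim x^2$. So the forms attached to $Q$ and $\widetilde Q$ differ by $\bO(x^{-2})\,dx$. Apply Stokes' theorem to their difference on a large disk, multiply by the constant $-i(Q-\widetilde Q)$, and take real parts. In the limit we obtain
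\[
\iint_{\mathbb{C}}\big(|Q|+|\widetilde Q|\big)\big(1-\cos\arg(Q/\widetilde Q)\big)\,dA=0.
\]
Thus the rational function $Q/\widetilde Q$ is positive almost everywhere, so it is constant. Since both polynomials are monic, $Q=\widetilde Q$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} C. M. Bender and S. Boettcher, Quasi-exactly solvable quartic potential, \emph{J. Phys. A} \textbf{31} (1998), L273--L277.
\bibitem{BW} C. M. Bender and T. T. Wu, Anharmonic oscillator, \emph{Phys. Rev.} \textbf{184} (1969), 1231--1260.
\bibitem{Be} M. Bertola, Boutroux curves with external field: equilibrium measures without a variational problem, \emph{Anal. Math. Phys.} \textbf{1} (2011), 167--211.
\bibitem{BeBo} M. Bertola and T. Bothner, Zeros of large degree Vorob'ev-Yablonski polynomials via a Hankel determinant identity, \emph{Int. Math. Res. Not.} (2015), 9330--9399.
\bibitem{BCG} M. Bertola, E. Chavez-Heredia, and T. Grava, Exactly solvable anharmonic oscillator, degenerate orthogonal polynomials and Painlev\'e II, \emph{Comm. Math. Phys.} \textbf{405} (2024), article 52.
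\bibitem{BS} T. Bridgeland and I. Smith, Quadratic differentials as stability conditions, \emph{Publ. Math. IH\'ES} \textbf{121} (2015), 155--278.
\bibitem{BM1} R. J. Buckingham and P. D. Miller, Large-degree asymptotics of rational Painlev\'e-II functions: noncritical behaviour, \emph{Nonlinearity} \textbf{27} (2014), 2489--2577.
\bibitem{BM2} R. J. Buckingham and P. D. Miller, Large-degree asymptotics of rational Painlev\'e-II functions. II, arXiv:1406.0826.
\bibitem{FOU} S. Fukutani, K. Okamoto, and H. Umemura, Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations, \emph{Nagoya Math. J.} \textbf{159} (2000), 179--200.
\bibitem{GMN} D. Gaiotto, G. W. Moore, and A. Neitzke, Wall-crossing, Hitchin systems, and the WKB approximation, \emph{Adv. Math.} \textbf{234} (2013), 239--403.
\bibitem{GR} D. Guzzetti and D. Rachenkov, Generalized Hermite polynomials and spectral degeneracies of a singular sextic oscillator, arXiv:2606.30357.
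\bibitem{IN} A. R. Its and V. Yu. Novokshenov, \emph{The Isomonodromic Deformation Method in the Theory of Painlev\'e Equations}, Lecture Notes in Math. 1191, Springer, 1986.
\bibitem{MR} D. Masoero and P. Roffelsen, Roots of generalised Hermite polynomials when both parameters are large, \emph{Nonlinearity} \textbf{34} (2021), 1663--1732.
\bibitem{O} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{ST} B. Shapiro and M. Tater, On spectral asymptotic of quasi-exactly solvable quartic potential, \emph{Anal. Math. Phys.} \textbf{12} (2022); arXiv:1412.3026.
\bibitem{Sib} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.
\bibitem{Str} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.
\bibitem{V} A. Voros, The return of the quartic oscillator. The complex WKB method, \emph{Ann. Inst. H. Poincar\'e Sect. A} \textbf{39} (1983), 211--338.
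\end{thebibliography}
\end{document}
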